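\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Normal generation of vector bundles]{The Green--Lazarsfeld normal generation theorem for vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Lazarsfeld bounded, in terms of the Clifford index of a curve, the degree of a very ample line bundle which is not normally generated. We extend their theorem to vector bundles of arbitrary rank, without any stability assumption. Examples show that the bound is sharp in every rank.
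\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge4$. A vector bundle $E$ on $C$ is \emph{normally generated} if the maps
$$S^kH^0(E)\ra H^0(S^kE)$$
are surjective for all $k\ge1$. When $E$ is very ample, this says that the scroll $\PP(E)$, embedded by $\cO(1)$, is projectively normal.

For line bundles, degree at least $2g+1$ is sufficient by a theorem of Castelnuovo and Mumford. Green and Lazarsfeld \cite[Theorem 1]{gl} found that the extent to which this can be improved is measured by the \emph{Clifford index}
$$\gamma_1:=\min\{d_L-2(h^0(L)-1)\;|\;L\text{ a line bundle},\ h^0(L)\ge2,\ h^1(L)\ge2\}.$$
They proved that a very ample line bundle $L$ is normally generated whenever its degree satisfies
\begin{equation}\label{eqgl}
d_L\ge2g+1-2h^1(L)-\gamma_1.
\end{equation}
Butler \cite{b1} extended the first of these theorems to higher rank: $E$ is normally generated if all its Harder--Narasimhan slopes exceed $2g$. The problem considered here is to do the same for the second. There are versions of \eqref{eqgl} for the product of two line bundles \cite{b2}, but we know of none for bundles of arbitrary rank.

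The statement requires two definitions. For a bundle $E$ of rank $r_E$ and degree $d_E$, put
$$\kappa(E):=d_E-2(h^0(E)-r_E),\qquad \varepsilon(E):=\max_{N\subset E}\{d_N-2g\,r_N\},$$
where $N$ runs over all subsheaves, including $0$, and put
$$\kappa^+(E):=\kappa(E)+\varepsilon(E).$$
Thus $\gamma(E):=\kappa(E)/r_E$ is the Clifford index of $E$ in the sense of Lange and Newstead \cite{ln1}. Adding $\varepsilon(E)$ discards the negative contribution of the Harder--Narasimhan factors of slope greater than $2g$.

For a quotient sheaf $T$ of $E$, let $w(T)$ be the dimension of the image of $H^0(E)$ in $H^0(T)$. We say that $E$ has \emph{property} $(S_t)$ if it is generated and, for $1\le w\le t$, it has no torsion quotient $T$ of length $2w$ with $w(T)\le w$. This is the sheaf-theoretic form of the requirement that no $2w$ points on distinct fibres of the scroll lie in a $(w-1)$-plane. Property $(S_1)$ is very ampleness. Property $(S_t)$ holds if $E$ is \emph{$t$-very ample}, that is, if $H^0(E)\ra H^0(E|_D)$ is surjective for every effective divisor $D$ of degree $t+1$.

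Sections \ref{prelim} and \ref{small} contain the estimates for $\kappa$ that we need. In Section \ref{normal} we deduce our main result.

\begin{theorem}\label{main}
Let $E$ be a vector bundle of rank $n$ with property $(S_n)$. If $\kappa^+(E)<\gamma_1$, then $E$ is normally generated. In particular, this is so if $\mu_{\max}(E)\le2g$ and
\begin{equation}\label{eqmain}
d_E\ge2ng+1-2h^1(E)-\gamma_1.
\end{equation}
\end{theorem}

For $n=1$ and $C$ non-hyperelliptic, this is the theorem of Green and Lazarsfeld. As in their proof, we convert a failure of normal generation into an extension with many sections and then look for a large subbundle. In rank $n$ the extension is a symplectic bundle of rank $2n$, and the main point is that its Harder--Narasimhan filtration must contain a Lagrangian subbundle whose quotient has at most $n$ independent sections. The method also applies to the product of two different bundles (Theorem \ref{product}).

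In Section \ref{extremal} we show that neither hypothesis can be relaxed by one step. Write $d_r$ for the least degree of a line bundle on $C$ with at least $r+1$ independent sections.

\begin{theorem}\label{sharp}
\mbox{}
\begin{enumerate}
\item Suppose that $d_1=\gamma_1+2\ge2n+2$ and $d_2\ge d_1+n+2$. Then there is a non-special $n$-very ample bundle $E$ of rank $n$ with $\mu_{\max}(E)\le2g$ and $d_E=2ng-\gamma_1$ which is not normally generated.
\item Suppose that $n\ge2$ and $d_1\ge2n$. Then there is a stable $(n-1)$-very ample bundle of rank $n$ and slope $2g$ which is not normally generated.
\end{enumerate}
The conditions on $d_1$ and $d_2$ hold on a general curve of genus $g\ge6n+4$.
\end{theorem}

Section \ref{semistable} treats semistable bundles. For these we obtain a bound on the slope, rather than on the degree, in terms of the higher rank Clifford indices of $C$ (Theorem \ref{ss}). For ruled surfaces it takes the following form.

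\begin{theorem}\label{surfaces}
Let $C$ be a general curve of genus $g\ge28$. Every non-special semistable bundle of rank $2$ and slope greater than $\frac{5g+1}3$ with property $(S_3)$ is normally generated.
\end{theorem}

The ground field is algebraically closed of characteristic zero, and $K$ is the canonical bundle of $C$. The curve is assumed to be non-hyperelliptic, so that $\gamma_1\ge1$. By the \emph{factors} of a bundle we always mean its Harder--Narasimhan factors.

\section{Preliminaries}\label{prelim}

We collect here some standard facts and their immediate consequences. The existence theorem for special divisors \cite[Chapter V]{acgh} gives
\begin{equation}\label{eqc}
2\gamma_1\le g-1,\qquad d_1\ge\gamma_1+2.
\end{equation}
By Riemann--Roch, $\kappa(E)=(g+1)r_E-h^0(E)-h^1(E)$, so that $\kappa(K\otimes E^*)=\kappa(E)$. For an exact sequence of bundles $0\ra G'\ra G\ra G''\ra0$ we have
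\begin{equation}\label{eqadd}
\kappa(G)\ge\kappa(G')+\kappa(G''),\qquad
\varepsilon(G)\le\varepsilon(G')+\varepsilon(G'').
\end{equation}
The first inequality is an equality exactly when all sections of $G''$ lift to $G$. We shall also use Nagata's theorem \cite{n}: a bundle of rank $2$ and degree $d$ has a line subbundle of degree at least $\frac{d-g}2$.

\begin{lem}\label{line}
If $L$ is a line bundle with $\gamma_1\le d_L\le2g-2-\gamma_1$, then $\kappa(L)\ge\gamma_1$.
\end{lem}

\begin{proof}
If $h^0(L)\le1$, then $\kappa(L)\ge d_L$. If $h^1(L)\le1$, then $\kappa(L)\ge2g-2-d_L$. Otherwise the definition of $\gamma_1$ applies.
\end{proof}

\begin{lem}\label{hn}
Let $F_1,\dots,F_s$ be those factors of a bundle $G$ whose slopes lie in $[-2,2g]$. Then $\kappa(F_i)\ge0$ for all $i$, and
$$0\le\sum_i\kappa(F_i)\le\kappa(G)+\varepsilon(G)+\varepsilon(K\otimes G^*).$$
If $\mu_{\min}(G)\ge0$, the last term is zero.
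\end{lem}

\begin{proof}
Let $F$ be semistable. If $0\le\mu(F)\le2g-2$, then $\kappa(F)\ge0$ by Clifford's theorem for semistable bundles \cite[Theorem 2.1]{bgn}. If $\mu(F)>2g-2$, then $\kappa(F)=2g\,r_F-d_F$. If $\mu(F)<0$, then $\kappa(F)=d_F+2r_F$. Hence $\kappa(F_i)\ge0$.

The same formulae show that the sum of $\kappa$ over the factors of slope greater than $2g$ is $-\varepsilon(G)$, and that the sum over those of slope less than $-2$ is $-\varepsilon(K\otimes G^*)$. Now apply \eqref{eqadd}.
\end{proof}

The next lemma goes back to \cite{gl}. For the first part in arbitrary rank see \cite[Lemma 2.8]{ln2}, and for the symplectic structure see \cite{h}. A bundle $G$ will be called \emph{symplectic} if it carries an everywhere non-degenerate alternating form with values in $K$.

\begin{lem}\label{ext}
If $H^0(E)\otimes H^0(F)\ra H^0(E\otimes F)$ is not surjective, there is a non-trivial extension
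\begin{equation}\label{eqext}
0\ra K\otimes F^*\ra G\ra E\ra0
\end{equation}
such that all sections of $E$ lift to $G$ and all sections of $F$ lift to $K\otimes G^*$. In particular $\kappa(G)=\kappa(E)+\kappa(F)$.

If $S^2H^0(E)\ra H^0(S^2E)$ is not surjective, there is such an extension with $F=E$ and $G$ symplectic.
\end{lem}

\begin{proof}
Take a non-zero functional on $H^0(E\otimes F)$ which vanishes on all products. By Serre duality it is the class $\xi$ of an extension \eqref{eqext}. The two coboundary maps $H^0(E)\ra H^0(F)^*$ and $H^0(F)\ra H^0(E)^*$ are given, up to sign, by evaluating $\xi$ on products, so both are zero.

In the second case $\xi$ can be chosen in $H^1(K\otimes S^2E^*)$. Represent it by a cocycle of symmetric maps $\xi_{ij}:E\ra K\otimes E^*$. Then $G$ is obtained from local copies of $(K\otimes E^*)\oplus E$ by the gluing maps $(\alpha,e)\mapsto(\alpha+\xi_{ij}e,e)$. These preserve the form $\alpha(e')-\alpha'(e)$.
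\end{proof}

If $E$ and $F$ are generated, then $\varepsilon(K\otimes E^*)=\varepsilon(K\otimes F^*)=0$. It follows from \eqref{eqadd} and Lemma \ref{hn} that the factors $F_i$ of this extension with slopes in $[-2,2g]$ satisfy
\begin{equation}\label{eqsum}
\sum_i\kappa(F_i)\le\kappa^+(E)+\kappa^+(F).
\end{equation}

Property $(S_t)$ enters through the following two lemmas.

\begin{lem}\label{quot}
Let $E$ have property $(S_t)$ and let $T$ be a non-zero quotient sheaf of $E$ with $w(T)\le t$. Then $T$ is a torsion sheaf of length less than $2w(T)$.
\end{lem}

\begin{proof}
Since $E$ is generated, $w(T)\ge1$. If the conclusion failed, $T$ would have a torsion quotient of length $2w(T)$, and this quotient would violate $(S_t)$.
\end{proof}

\begin{lem}\label{key}
Let $E$ and $F$ have property $(S_t)$ and let $G$ be as in Lemma \ref{ext}. Then $G$ has no subbundle $P$ with $h^0(G/P)\le t$ and $h^1(P)\le t$.
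\end{lem}

\begin{proof}
Suppose that $P$ is such a subbundle and put $Q=G/P$. Let $T$ and $T'$ be the cokernels of the induced maps
$$\varphi:P\ra E,\qquad\varphi':K\otimes Q^*\ra F.$$
Write $w=w(T)$ and $w'=w(T')$, the latter being computed with respect to $F$. The map $G\ra T$ factors through $Q$, and the sections of $E$ lift to $G$. So $w\le h^0(Q)\le t$. In the same way $w'\le h^0(K\otimes P^*)\le t$.

By Lemma \ref{quot}, both $T$ and $T'$ have rank $0$. As $r_P+r_Q=r_E+r_F$, it follows that $\varphi$ and $\varphi'$ are injective. Comparing degrees, we see that $T$ and $T'$ have the same length $\ell$. Moreover $\ell>0$, since otherwise $\varphi^{-1}$ would split \eqref{eqext}. Lemma \ref{quot} now gives $\ell<2w$ and $\ell<2w'$.

We have $d_P=d_E-\ell$ and $h^0(P)=h^0(E)-w$, and similarly for $K\otimes Q^*$. Therefore
$$\kappa(P)=\kappa(E)-\ell+2w>\kappa(E),\qquad
\kappa(Q)=\kappa(F)-\ell+2w'>\kappa(F).$$
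This contradicts $\kappa(E)+\kappa(F)=\kappa(G)\ge\kappa(P)+\kappa(Q)$.
\end{proof}

\section{Lower bounds for semistable bundles}\label{small}

We prove two bounds for $\kappa$ which do not depend on the rank.

\begin{prop}\label{low}
Let $F$ be a semistable bundle of rank $r$ and slope $\mu\le g-1$ with $h^0(F)>r$. Then $\kappa(F)\ge\gamma_1$.
\end{prop}

\begin{proof}
Define $a>0$ by $h^0(F)=r(a+1)$, so that $\kappa(F)=r(\mu-2a)$. Since $F$ has sections, $\mu\ge0$, and Clifford's theorem gives $2a\le\mu$. Suppose that $\kappa(F)<\gamma_1$.

Choose a flag $0=F_0\subset F_1\subset\dots\subset F_r=F$ in which each $L_j=F_j/F_{j-1}$ is a line subbundle of maximal degree in $F/F_{j-1}$. Then $L_j$ also has maximal degree in $F_{j+1}/F_{j-1}$, so Nagata's theorem gives
$$d_{L_{j+1}}\le d_{L_j}+g.$$
By \eqref{eqc}, a line bundle of degree less than $\gamma_1$ has $h^0\le1$. Since $h^0(F)>r$, there is a least index $i$ with $d_{L_i}\ge\gamma_1$. Using semistability if $i=1$ and the last inequality if $i>1$, we find
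$$d_{L_i}\le g-1+\gamma_1\le2g-2-\gamma_1.$$
So $\kappa(L_i)\ge\gamma_1$ by Lemma \ref{line}.

For $j\le i$ we have
$$h^0(F/F_{j-1})\ge r(a+1)-(j-1)\ge(r-j+1)(a+1)>(r-j+1)\lceil a\rceil.$$
Hence some non-zero section of $F/F_{j-1}$ vanishes at $\lceil a\rceil$ points, and $d_{L_j}\ge a$. For $j<i$ this gives $\kappa(L_j)\ge d_{L_j}\ge a$. The bundle $Q=F/F_i$ has no factor of negative slope, so \eqref{eqadd} and Lemma \ref{hn} yield
\begin{equation}\label{eqflag}
\kappa(F)\ge(i-1)a+\gamma_1-\varepsilon(Q).
\end{equation}

In particular $\varepsilon(Q)>0$. The maximum defining $\varepsilon(Q)$ is therefore attained by a subbundle $N/F_i$ of some rank $b\ge1$. As $d_N\le(i+b)\mu$ and $d_{F_i}\ge ia$, we get
$$\varepsilon(Q)\le ia+i(\mu-2a)-b(2g-\mu)<ia+\gamma_1-(2g-\mu),$$
where we have used $i(\mu-2a)\le\kappa(F)<\gamma_1$. Substituting in \eqref{eqflag}, we obtain
$$\kappa(F)>2g-\mu-a\ge2g-\tfrac32(g-1)>\gamma_1,$$
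a contradiction.
\end{proof}

\begin{cor}\label{range}
Let $a>0$ and let $F$ be a semistable bundle with $a\le\mu(F)\le2g-2-a$. Then $\kappa(F)\ge\min\{a,\gamma_1\}$.
\end{cor}

\begin{proof}
By duality we may assume that $\mu(F)\le g-1$. If $h^0(F)\le r_F$, then $\kappa(F)\ge d_F\ge a$. Otherwise Proposition \ref{low} applies.
\end{proof}

For symplectic bundles the bound doubles. This is what gives the full constant in Theorem \ref{main}.

\begin{prop}\label{symp}
Let $M$ be a semistable symplectic bundle of rank $2m\ge2$. Then $\kappa(M)\ge2\gamma_1$. If $m=2$, then moreover $\gamma(M)\ge\min\{\gamma_1,\frac{g-1}3\}$.
\end{prop}

\begin{proof}
Note that $\mu(M)=g-1$. We use induction on $m$. If $m=1$, Nagata's theorem and semistability give a line subbundle $L$ with $\left[\frac{g-1}2\right]\le d_L\le g-1$. Since $M/L\simeq K\otimes L^*$, Lemma \ref{line} shows that $\kappa(M)\ge2\kappa(L)\ge2\gamma_1$.

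Let $m\ge2$. Both assertions are clear if $\gamma(M)\ge\gamma_1$, so suppose that $\gamma(M)<\gamma_1$. Define $a$ by $h^0(M)=2m(a+1)$. By \eqref{eqc},
\begin{equation}\label{eqa}
a=\tfrac12(g-1-\gamma(M))>\tfrac12\gamma_1.
\end{equation}
A non-zero section vanishing at $\lceil a\rceil$ points spans a line subbundle $L$ with $a\le d_L\le g-1$. The bundle $M'=L^\perp/L$ is symplectic of rank $2m-2$, and $M/L^\perp\simeq K\otimes L^*$.

By the semistability of $M$, a subbundle of $M'$ of rank $b\ge1$ has degree at most
$$(b+1)(g-1)-a\le b(2g-2-a).$$
Since $M'\simeq K\otimes M'^*$, all factors of $M'$ have slopes in $[a,2g-2-a]$. If $M'$ is semistable, then $\kappa(M')\ge2\gamma_1$ by induction. If not, it has at least two factors, and $\kappa(M')\ge2\min\{a,\gamma_1\}$ by Corollary \ref{range}. The corollary also applies to $L$, so in both cases
$$\kappa(M)\ge2\kappa(L)+\kappa(M')\ge4\min\{a,\gamma_1\}.$$
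By \eqref{eqa} this is at least $2\gamma_1$. If $m=2$, it gives $\gamma(M)\ge a$, which is equivalent to $\gamma(M)\ge\frac{g-1}3$.
\end{proof}

\section{Normal generation}\label{normal}

We begin with quadrics. Let $G$ be a symplectic bundle of rank $2n$ and let $P$ be the term of its Harder--Narasimhan filtration made up of the factors of slope greater than $g-1$. The isomorphism $G\simeq K\otimes G^*$ respects these filtrations. It follows that:
\begin{itemize}
\item the factors of slopes $\mu$ and $2g-2-\mu$ are Serre dual, and so have the same rank and the same value of $\kappa$;
\item $P^\perp$ is the term made up of the factors of slope at least $g-1$, and the \emph{middle factor} $M=P^\perp/P$ is either zero or semistable and symplectic;
\item if $M=0$, then $P$ has rank $n$ and $G/P\simeq K\otimes P^*$, so that $h^1(P)=h^0(G/P)$.
\end{itemize}

\begin{prop}\label{quadrics}
Under the hypotheses of Theorem \ref{main}, the map $S^2H^0(E)\ra H^0(S^2E)$ is surjective.
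\end{prop}

\begin{proof}
If not, let $G$ be the symplectic extension of Lemma \ref{ext}. The terms of the sum in \eqref{eqsum} are non-negative, and the sum is less than $2\gamma_1$. By Proposition \ref{symp}, the middle factor is zero.

A factor $F$ with $0\le\mu(F)<g-1$ occurs in the sum together with its Serre dual. So $\kappa(F)<\gamma_1$, and Proposition \ref{low} gives $h^0(F)\le r_F$. Factors of negative slope have no sections. Hence
$$h^1(P)=h^0(G/P)\le r_{G/P}=n,$$
contrary to Lemma \ref{key}.
\end{proof}

\begin{prop}\label{higher}
Under the hypotheses of Theorem \ref{main}, we have $\mu_{\min}(E)\ge2g-1-\gamma_1$. Moreover $H^0(E)\otimes H^0(F)\ra H^0(E\otimes F)$ is surjective for every bundle $F$ with $\mu_{\min}(F)\ge3g-1$.
\end{prop}

\begin{proof}
Let $R$ be the factor of $E$ of least slope. It is a quotient of the generated bundle $E$, so $\mu(R)\ge0$. For the first assertion we may assume that $\mu(R)<2g-2$. Lemma \ref{hn} then gives $\kappa(R)\le\kappa^+(E)\le\gamma_1-1$.

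If $\mu(R)\le g-1$, then $h^0(R)\le r_R\le n$ by Proposition \ref{low}, contradicting Lemma \ref{quot}. So $\mu(R)>g-1$, and the same proposition shows that $h^0(K\otimes R^*)\le r_R$. Therefore
$$\gamma_1-1\ge\kappa(K\otimes R^*)\ge d_{K\otimes R^*}\ge2g-2-\mu(R),$$
which is the first assertion.

Suppose that the second fails, and take $G$ as in \eqref{eqext}. All factors of $K\otimes F^*$ have slope at most $-(g+1)$. Let $G'\subset G$ be the subsheaf generated by $H^0(G)$. It maps onto $E$, and $h^0(G')=h^0(E)$. The kernel $N\subset K\otimes F^*$ of $G'\ra E$ is non-zero, because \eqref{eqext} does not split. Hence
$$\kappa(G')=\kappa(E)+d_N+2r_N\le\kappa(E)-(g-1).$$
Also $\varepsilon(G')\le\varepsilon(N)+\varepsilon(E)=\varepsilon(E)$. Since $G'$ is generated, Lemma \ref{hn} now gives
$$0\le\kappa(G')+\varepsilon(G')\le\kappa^+(E)-(g-1)<0,$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
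Degree $2$ is Proposition \ref{quadrics}. Let $k\ge3$. In characteristic zero, tensor products of semistable bundles are semistable. So Proposition \ref{higher} and \eqref{eqc} give
$$\mu_{\min}(S^{k-1}E)\ge2(2g-1-\gamma_1)\ge3g-1.$$
As $S^kE$ is a direct summand of $E\otimes S^{k-1}E$, the second part of that proposition shows that $H^0(E)\otimes H^0(S^{k-1}E)\ra H^0(S^kE)$ is surjective. Normal generation follows by induction.

If $\mu_{\max}(E)\le2g$, then $\kappa^+(E)=\kappa(E)=2ng-d_E-2h^1(E)$. In this case \eqref{eqmain} is the condition $\kappa^+(E)<\gamma_1$.
\end{proof}

Without the symplectic structure, we obtain the following result for pairs of bundles.

\begin{theorem}\label{product}
Let $E$ and $F$ be bundles of ranks $n$ and $m$ with property $(S_{n+m})$. If $\kappa^+(E)+\kappa^+(F)<\gamma_1$, then $H^0(E)\otimes H^0(F)\ra H^0(E\otimes F)$ is surjective.
\end{theorem}

\begin{proof}
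Otherwise take $G$ as in \eqref{eqext}, and let $P$ be the term of its Harder--Narasimhan filtration made up of the factors of slope greater than $g-1$. By \eqref{eqsum} and Proposition \ref{low}, every factor $R$ of $G/P$ has $h^0(R)\le r_R$. Dually, every factor $R$ of $P$ has $h^1(R)\le r_R$. So $h^0(G/P)$ and $h^1(P)$ are both at most $n+m$, contrary to Lemma \ref{key}.
\end{proof}

\section{Extremal bundles}\label{extremal}

We now prove Theorem \ref{sharp}. Both parts rest on the fact that $2w$ points of a rational normal curve in $\PP^{w-1}$ impose only $2w-1$ conditions on quadrics. For $n=1$, part (1) is the construction of line bundles with a $4$-secant line in \cite{gl}.

Let $A$ be a line bundle of degree $d_1$ with $h^0(A)=2$, and let $z:C\ra\PP^1$ be the associated morphism. Put
$$\begin{array}{lll}
B=A\oplus\cO_C^{n-1},&w=n+1&\text{in case (1)},\\
B=\cO_C^n,&w=n&\text{in case (2)}.
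\end{array}$$
Then $B$ is generated, $h^0(B)=w$ and $d_1\ge2w$. The hypotheses on $d_1$ and $d_2$ imply that
\begin{equation}\label{eqD}
H^0(B(D))=H^0(B)\quad\text{for every effective divisor }D\text{ of degree }w.
\end{equation}

Identify $H^0(B)$ with the space of polynomials of degree less than $w$ in a variable $u$. In case (1), do this in such a way that $1$ and $u$ correspond to two sections of $A$ with ratio $z$. Choose points $x_1,\dots,x_{2w}\in C$ at which $z$ takes distinct finite values $z_1,\dots,z_{2w}$.

The kernel of $H^0(B)\ra B|_{x_i}$ is spanned by $u-z_i$ in case (1), and is zero in case (2). So the functional $p\mapsto p(z_i)$ factors through a non-zero functional $q_i$ on the fibre $B|_{x_i}$. Let $B'\subset B$ be the subsheaf on which all the $q_i$ vanish, and define
$$E:=K\otimes B'^*.$$
There is an exact sequence
\begin{equation}\label{eqT}
0\ra K\otimes B^*\ra E\ra T\ra0,\qquad T\simeq\bigoplus_{i=1}^{2w}\cO_{x_i}.
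\end{equation}
Thus $d_E=2ng-\gamma_1$ in case (1), and $d_E=2ng$ in case (2).

\begin{lem}\label{ex1}
The bundle $E$ is non-special and $(w-1)$-very ample.
\end{lem}

\begin{proof}
It suffices to show that $H^1(E(-D))\simeq H^0(B'(D))^*$ vanishes for every effective $D$ of degree $w$. By \eqref{eqD}, a section of $B'(D)$ is a polynomial $p$ of degree less than $w$. It satisfies $p(z_i)=0$ whenever $x_i$ is outside the support of $D$. There are at least $w$ such points, so $p=0$.
\end{proof}

\begin{lem}\label{ex2}
We have $\mu_{\max}(E)\le2g$. In case $(2)$, $E$ is stable.
\end{lem}

\begin{proof}
Since $\mu(E)\le2g$, with equality in case (2), it is enough to show that every quotient bundle of $B'$ of rank $b$ with $0<b<n$ has degree greater than $-2b$. Such a quotient is the image of $B'$ in a quotient bundle $R$ of $B$ of rank $b$. Its degree is $d_R-s$, where $s$ is the number of $i$ for which $q_i$ factors through $R|_{x_i}$.

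The bundle $R$ is generated. If $d_R>0$, then $h^0(\det R)\ge2$, so $d_R\ge d_1\ge2w\ge s$. If $d_R=0$, then $R$ is trivial, and the $s$ functionals $p\mapsto p(z_i)$ in question factor through the $b$-dimensional space $H^0(R)$. Any $w$ of the functionals $p\mapsto p(z_i)$ are independent and $b<w$, so $s\le b$. In both cases $d_R-s\ge-b$.
\end{proof}

\begin{lem}\label{ex3}
The map $S^2H^0(E)\ra H^0(S^2E)$ is not surjective.
\end{lem}

\begin{proof}
The coboundary map $H^0(T)\ra H^0(B)^*$ of \eqref{eqT} is the transpose of $p\mapsto(p(z_i))_i$. So the image of $H^0(E)$ in $H^0(T)$ is the $w$-dimensional space of vectors $(\lambda_i)$ with $\sum\lambda_ip(z_i)=0$ for all $p$ of degree less than $w$. Put $\Pi(u)=\prod(u-z_i)$. By the residue theorem on $\PP^1$, this space is
$$\left\{\bigl(f(z_i)/\Pi'(z_i)\bigr)_i\;\big|\;\deg f<w\right\}.$$
Products of such vectors span a subspace of dimension $2w-1$ in the $2w$-dimensional space $H^0(S^2T)$.

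On the other hand, each summand of $B$ embeds in $K$, and $\Hom(E,K)=0$ by Lemma \ref{ex1}. Hence
$$H^1(K\otimes B^*\otimes E)\simeq\Hom(E,B)^*=0.$$
So $H^0(E\otimes E)$ maps onto $H^0(T\otimes E)$, and therefore $H^0(S^2E)$ maps onto $H^0(S^2T)$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Parts (1) and (2) follow from the three lemmas. On a general curve, the Brill--Noether theorem \cite[Chapter V]{acgh} gives
$$d_1=\gamma_1+2=\left[\tfrac{g+3}2\right],\qquad d_2=g+2-\left[\tfrac g3\right].$$
For $g\ge6n+4$ we get $d_1\ge2n+2$ and $d_2-d_1\ge\frac g6+\frac12>n+1$.
\end{proof}

\begin{rem}
The bundle in part (1) has property $(S_n)$ and $\kappa^+(E)=\gamma_1$. The bundle in part (2) has property $(S_{n-1})$ and $\kappa^+(E)=0$. In particular, for $n\ge2$, stability and very ampleness together do not permit any improvement of Butler's bound $\mu>2g$.
\end{rem}

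\section{Semistable bundles}\label{semistable}

Recall from \cite{ln1} that $\gamma_m'$ is the least value of $\gamma(F)$ for semistable bundles $F$ of rank $m$ with $\mu(F)\le g-1$ and $h^0(F)\ge2m$. We have $\gamma_1'=\gamma_1$, and direct sums of line bundles show that $\gamma_m'\le\gamma_1$.

\begin{theorem}\label{ss}
Let $E$ be a non-special semistable bundle of rank $n$ and slope $\mu$ with property $(S_{2n-1})$. Then $E$ is normally generated in each of the following cases:
\begin{enumerate}
\item $2g-\mu<\min_{m\le2n}\gamma_m'-4(n-1)$;
\item $n=2$ and $2g-\mu<\min\{\gamma_2'-4,\frac{g-1}3\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\gamma=\gamma(E)=2g-\mu$. In both cases $\gamma<\gamma_1$, so $\mu>g-1$. Suppose that $S^2H^0(E)\ra H^0(S^2E)$ is not surjective. Let $G$ be the symplectic extension of Lemma \ref{ext}, and let $P$ and $M$ be as in Section \ref{normal}. Then $\kappa(G)=2n\gamma$. Since $E$ is semistable, all factors of $G$ have slope at least $2g-2-\mu=\gamma-2$.

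In case (1), put $\Gamma=\min_{m\le2n}\gamma'_m$. In case (2), put $\Gamma=\gamma_2'$. In that case $G$ is not semistable by Proposition \ref{symp}, so its factors have rank at most $2$. In both cases $\gamma<\Gamma-4(n-1)$, and each factor $F$ of slope at most $g-1$ satisfies one of the following:
\begin{itemize}
\item[(a)] $h^0(F)\ge2r_F$, and then $\gamma(F)\ge\Gamma$;
\item[(b)] $h^0(F)<2r_F$, and then $\gamma(F)>\mu(F)-2\ge\gamma-4$.
\end{itemize}
By duality, every factor of $G$ has Clifford index at least $\gamma-4$. If $M\ne0$, then $\gamma(M)\ge\Gamma$ under either alternative, because $g-3\ge\gamma_1$.

Suppose that $M\ne0$, or that some factor of slope less than $g-1$ satisfies (a). Then the factors of Clifford index at least $\Gamma$ have total rank at least $2$. By \eqref{eqadd},
$$2n\gamma\ge2\Gamma+(2n-2)(\gamma-4).$$
This says that $\gamma\ge\Gamma-4(n-1)$, which is false. Hence $M=0$ and all factors of $G/P$ satisfy (b). So $h^1(P)=h^0(G/P)\le2n-1$, contrary to Lemma \ref{key}.

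Now embed $X=\PP(E)$ by $|\cO(1)|$, with ideal sheaf $\mathcal I_X$. We have just proved that $H^1(\mathcal I_X(2))=0$. We also have $H^1(\cO_X(1))=0$ since $E$ is non-special, and $H^2(\cO_X)=0$. For $1\le j\le n-1$, the bundle $\cO_X(-j)$ has no cohomology. Thus $\mathcal I_X$ is $3$-regular in the sense of Castelnuovo and Mumford, and $H^1(\mathcal I_X(k))=0$ for all $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Bakker and Farkas \cite{bf} proved that $\gamma_2'=\gamma_1=\left[\frac{g-1}2\right]$ on a general curve. For $g\ge28$ this gives $\gamma_2'-4\ge\frac{g-1}3$. The condition in Theorem \ref{ss}(2) then becomes $\mu>\frac{5g+1}3$.
\end{proof}

\begin{rem}
We do not know whether the bounds in Theorems \ref{surfaces}, \ref{product} and \ref{ss} are best possible.
\end{rem}

\end{document}
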